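\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\Qlb}{\overline{\mathbb Q}_\ell}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\tB}{\widetilde B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Nm}{\operatorname{Nm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
{\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}}
\numberwithin{equation}{section}

\begin{document}

\title[Periods for arbitrary spherical subgroups]{Periods of Deligne--Lusztig Characters for Arbitrary Spherical Subgroups}
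\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C33; Secondary 14M27}

\begin{abstract}
We compute the period of a Deligne--Lusztig character over an arbitrary spherical subgroup $H$, twisted by a character of geometric origin. The subgroup may be disconnected, and the finite field is arbitrary. The answer is a signed count of local systems on Borel orbits. In odd characteristic we prove that $H$ meets every maximal unipotent subgroup in a connected group, and we deduce a closed formula in terms of Knop's action of the Weyl group. This removes the assumptions from a formula of Shi.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{An overview}\label{overview}
Let $G$ be a connected reductive group over a finite field $\mathbb F_q$ of characteristic $p$, with Frobenius endomorphism $F$. Let $H$ be an $F$-stable spherical subgroup, not necessarily connected. Let $\mu:H\to J$ be a homomorphism over $\mathbb F_q$ to a connected commutative unipotent group, for instance $J=1$ or $J=\mathbb G_a$. For a character $\psi$ of $J^F$, put $\psi_H=\psi\circ\mu$. This paper determines the period
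$$
\langle R^G_{T,\chi},\psi_H\rangle_{H^F}=\frac1{|H^F|}\sum_{h\in H^F}R^G_{T,\chi}(h)\,\psi_H(h)^{-1}
$$
of the Deligne--Lusztig character \cite{DL} attached to an $F$-stable maximal torus $T$ and a character $\chi$ of $T^F$. Twists coming from a homomorphism of $H$ to a torus $D$ are also covered: replace $G$ by $G\times D$ and $H$ by the graph.

Lusztig \cite{Lu} computed the period for symmetric subgroups in odd characteristic, and Reeder \cite{R} studied restriction to reductive subgroups. The closest work is that of Shi \cite{Shi}, who takes $H$ connected, $\psi=1$ and $q$ large enough. His general formula \cite[Theorem 3.24]{Shi} involves strata of $T$, unipotent classes and leading terms of Green functions. He reduces it to a closed formula \cite[Theorem 1.3]{Shi} under the following assumption:
\begin{itemize}
\item[$\star$] the intersection of $H$ with each Borel subgroup has a dense open subset of semisimple elements.
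\end{itemize}
Shi and Wang \cite{SW} have since treated one twisted case, the Shalika model. The assumption $\star$ fails already for $\mathrm{SL}_2\subset\mathrm{SL}_3$, and so does Shi's closed formula (Section \ref{e-sl3}). We show that a formula with the same summands holds without $\star$ once the index set is changed.

Fix an $F$-stable Borel subgroup $B=T_0U$, where $T_0$ is an $F$-stable maximal torus with Weyl group $W$. Write $T=g_TT_0g_T^{-1}$, where $g_T^{-1}F(g_T)$ represents $w\in W$, and identify $(T,F)$ with $(T_0,wF)$. Let $\sigma(\cdot)$ denote the $\mathbb F_q$-rank. For a $wF$-stable coset $c$ of a subtorus of $T_0$, put
$$
\sigma_c=\sigma\bigl(C_G(g_Tcg_T^{-1})^\circ\bigr),\qquad
t_{c,\chi}=\frac1{|c^{wF}|}\sum_{t\in c^{wF}}\chi(t).
$$

Let $O=BgH^\circ$ be a $B$-orbit in $G/H^\circ$, and let $P_s\supset B$ be the minimal parabolic subgroup of a simple reflection $s$. The $B$-orbits in $P_sO$ correspond to the orbits of $P_s\cap gH^\circ g^{-1}$ on $P_s/B\simeq\mathbb P^1$. These orbits are the whole line (type G), a point and its complement (type U), two single points and their complement (type T), or a pair of points and its complement (type N).

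\begin{defn}\label{d-intro}
The orbit $O=BgH^\circ$ is relevant if the Lang local system of $\psi$ on $J$ pulls back to a constant sheaf on $g^{-1}Ug\cap H$. For relevant $O$, we define $s\cdot O$ as follows.
\begin{itemize}
\item In type U, if both orbits are relevant, $s$ exchanges them.
\item In type T, $s$ exchanges the two closed orbits.
\item In all other cases, $s\cdot O=O$.
\end{itemize}
Let $\Omega$ be the set of pairs $(O,c)$, where $O=BgH^\circ$ is relevant and $c$ is a component of the image $T_O$ of $B\cap gHg^{-1}$ in $T_0=B/U$.
\end{defn}

For $\psi=1$ every orbit is relevant, and $s\cdot O$ is Knop's action \cite{Kn}.

\begin{thm}\label{thmA}
Suppose that $p\neq2$. Then $s(O,c)=(s\cdot O,s(c))$ defines an action of $W$ on $\Omega$, and
$$
\langle R^G_{T,\chi},\psi_H\rangle_{H^F}=\frac1{|(H/H^\circ)^F|}\sum_{(O,c)\in\Omega^{wF}}(-1)^{\sigma(T)+\sigma_c}\,t_{c,\chi}.
$$
The same holds for $p=2$ if $B\cap gHg^{-1}$ has an odd number of components when $BgH$ is open in $G$.
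\end{thm}

The condition for $p=2$ follows from $\star$, since a component of even order contains no semisimple element. It cannot be omitted (Section \ref{e-two}). No condition is needed for odd $p$ because of the following structural fact, which we prove by counting points.

\begin{thm}\label{thmB}
If $p\ne2$, the intersection of a spherical subgroup of $G$ with a maximal unipotent subgroup of $G$ is connected.
\end{thm}

For symmetric subgroups this goes back to Springer \cite[4.8]{Spr}. We have not found the general statement in the literature.

Both theorems come from a formula with no hypothesis at all. The pair $(\chi,\psi)$ determines a finite set $\cD_\vartheta$ of pairs $\delta=(O,\mathscr L)$, where $\mathscr L$ is an irreducible twisted equivariant local system on a $B$-orbit $O$. We construct an action $\times$ of $W$ on such pairs, in every characteristic.

\begin{thm}\label{thmC}
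Let $p$ and $q$ be arbitrary, and let $H$ be connected. Then
$$
\langle R^G_{T,\chi},\psi_H\rangle_{H^F}=\sum_{\substack{\delta=(O,\mathscr L)\in\cD_\vartheta\\ w\times F\delta=\delta}}(-1)^{\sigma(T)+\sigma_{T_O^\circ}}.
$$
\end{thm}

Theorem \ref{main} and Lemma \ref{subgp} give the version for disconnected $H$ and for non-homogeneous spherical varieties.

\begin{rmk}
For $\mathrm{GL}_n$ and $\mathrm U_n$, the Deligne--Lusztig characters span the class functions \cite{LS}. Hence these theorems determine the period of every irreducible character of those groups. For other groups they determine only the uniform part of $\mathrm{Ind}_{H^F}^{G^F}\psi_H$. We do not compute the remaining part.
\end{rmk}

\subsection{Structure of this paper}
Section \ref{s-local} defines operators on equivariant sheaves and finds their signs. Section \ref{s-mult} expresses the period as a trace of these operators and proves Theorem \ref{thmC}. Section \ref{s-tame} proves Theorems \ref{thmA} and \ref{thmB}, and Section \ref{s-ex} gives examples.

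Several ingredients have earlier sources. The operators are specializations of those of Lusztig--Vogan \cite{LV}, Knop \cite{Kn} and Mars--Springer \cite{MS}, and the name ``cross action'' for $\times$ is Vogan's. For symmetric subgroups in odd characteristic, Dagan \cite{Da} describes the specialized module by a filtration with a signed cross action on the graded pieces. Theorem \ref{cross} is a statement of this kind for all spherical varieties and all $p$. Sakellaridis \cite{Sa} adapted Knop's action to additive characters. The fixed point count in Proposition \ref{trace} is modelled on Shintani descent, as in \cite{DM} and \cite[Chapter 2]{Lu2}. Related Weyl group representations are studied in \cite{KS,MQYZ}. We do not use character sheaves, and so we need no lower bound on $q$.

\subsection{Conventions}
Varieties are taken over an algebraic closure of $\mathbb F_q$. They are reduced, separated and possibly reducible. Stabilizers, images and intersections carry the reduced structure, and we ignore purely inseparable maps, which do not affect \'etale sheaves. We write $\pi_0(M)=M/M^\circ$. A spherical variety has finitely many $B$-orbits \cite[2.6]{Kn}.

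We fix a prime $\ell\ne p$ and an isomorphism $\Qlb\simeq\mathbb C$. A virtual representation is \emph{effective} if it is the class of a representation. We fix representatives $\dot v$ of the elements $v\in W$. For a simple reflection $s$ with root $\alpha$, we take the standard one in the image of $\mathrm{SL}_2$, so that $\dot s^2=\alpha^\vee(-1)$. For $c\subset T_0$, we put $\epsilon_s(c)=-1$ if $\alpha(c)=\{1\}$, and $\epsilon_s(c)=1$ otherwise.

\section{Local systems on Borel orbits}\label{s-local}

Let $\Gamma$ be a finite cyclic group with generator $\gamma$, on which $F$ acts trivially. Put
$$
\bG=G\times J\times\Gamma,\qquad \bT=T_0\times J\times\Gamma,\qquad \bB=U\bT .
$$
Let $X$ be a $\bG$-variety over $\mathbb F_q$ with finitely many $\bB$-orbits. The group $\Gamma$ serves only to treat disconnected subgroups, and may be taken trivial on a first reading.

\subsection{Parameters}
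Fix $d\ge1$ such that $F^d$ fixes every $\dot v$, and such that $(vF)^d(t)=F^d(t)=t^{q^d}$ for all $v\in W$ and $t\in T_0$. Let $\lambda:\bT\to\bT$ be the map $t\mapsto t^{-1}F^d(t)$ on $\bT^\circ=T_0\times J$, and the identity on $\Gamma$. It commutes with $W$ and $F$, and its kernel is $A=(\bT^\circ)^{F^d}$.

Let $\tB=U\rtimes\bT$, where $\bT$ acts on $U$ through $\lambda$. The map $b=(u,t)\mapsto\bar b=u\lambda(t)$ is a surjection $\tB\to\bB$ with central kernel $A$. We let $\tB$ act on $X$ through it. The projections of $\tB$ and $\bB$ to $\bT$ are both denoted by $\pr$.

\begin{defn}
A parameter is a pair $\delta=(O,\rho)$, where $O$ is a $\bB$-orbit in $X$ and $\rho$ is an irreducible representation of $\pi_0(\tB_x)$ for $x\in O$. Its type is the character by which $A$ acts on $\rho$. We denote the finite set of parameters by $\cD$, and the subset of those of type $\vartheta$ by $\cD_\vartheta$.
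\end{defn}

A parameter $\delta$ defines an equivariant local system $\mathscr L_\delta$ on $O$, which we extend by zero to $X$. Thus $K=\mathbb Z[\cD]$ is the Grothendieck group of $\tB$-equivariant constructible sheaves on $X$. For $\kappa\in K\otimes\Qlb$ and $b\in\tB_x$, let $\kappa(x,b)$ be the trace of $b$ on the stalk at $x$. The Frobenius permutes $\cD$ by direct image, and the characters of $\Gamma$ permute $\cD$ by tensor product.

For $x\in O$, let $D_O$ be the image of $\bB_x$ in $T_0\times\Gamma$. Put $S_O=D_O^\circ$ and $r(O)=\dim S_O$. A maximal torus of $\bB_x$ maps bijectively onto $S_O$. Let $n(O)$ be the dimension of its centralizer in $\bB_x$.

\subsection{The operators $I_s$}\label{ops}
Fix a simple reflection $s$ with root $\alpha$. Put $\bQ=\bB\cup\bB\dot s\bB$ and $\mathbb P=\bQ/\bB$, with base point $o$. The map $u\mapsto u\dot so$ identifies the root subgroup $U_\alpha$ with $\mathbb A=\mathbb P\setminus\{o\}$.

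For $b\in\tB$ and $u\in U_\alpha$, there are unique $u'\in U_\alpha$ and $b'\in\tB$ with
\begin{equation}\label{cocycle}
\bar b\,u\dot s=u'\dot s\,\bar b',\qquad \pr(b')=s(\pr(b)).
\end{equation}
Let $\mathscr F$ be an equivariant sheaf on $X$, and pull it back to $\mathbb A\times X$ by $(u,x)\mapsto(u\dot s)^{-1}x$. The cocycle $(b,u)\mapsto b'$ makes the pullback equivariant for the diagonal action. The alternating sum of its higher direct images with compact support on $X$ is a class $I_s[\mathscr F]\in K$.

The operator $I_s$ takes type $\vartheta$ to type $\vartheta\circ s$, and commutes with tensoring by characters of $\Gamma$. To describe its stalks, put
$$
O[x]=\{go: g\in\bQ,\ g^{-1}x\in O\}\subset\mathbb P .
$$
For $\delta=(O,\rho)$, the stalk of $I_s\delta$ at $x$ is the virtual representation
\begin{equation}\label{stalk}
E=\sum_i(-1)^i[H^i_c(\Sigma,\mathscr E)]
\end{equation}
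of $\pi_0(\tB_x)$. Here $\Sigma=O[x]\setminus\{o\}$, and $\mathscr E$ is the pullback of $\mathscr L_\delta$ to $\Sigma$. If $b\in\tB_x$ fixes a point of $\Sigma$, it acts on the stalk of $\mathscr E$ there through the element $b'$ of \eqref{cocycle}.

The nonempty sets $O[x]$ are the orbits of the image $\Phi_x$ of $\bQ_x$ in $\mathrm{Aut}(\mathbb P)=\mathrm{PGL}_2$. The stabilizer of $go$ in $\bQ_x$ is $g\bB_{g^{-1}x}g^{-1}$. There are finitely many orbits, so $\dim\Phi_x>0$. This leaves four types:
\begin{itemize}
\item[(G)] $\Phi_x=\mathrm{PGL}_2$;
\item[(U)] $\Phi_x$ lies in a Borel subgroup and contains its unipotent radical;
\item[(T)] $\Phi_x$ is a maximal torus;
\item[(N)] $\Phi_x$ is the normalizer of a maximal torus.
\end{itemize}
The orbits in each type were listed in Section \ref{overview}. In types T and N, the value of $r$ on the open orbit is one less than on the closed orbits. If $\Sigma=\mathbb A$, then the type is G, or it is U with $o$ as the closed orbit. In both cases the unipotent radical of $\tB_x^\circ$ is transitive on $\mathbb A$.

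\subsection{Two lemmas on the projective line}

\begin{lem}\label{line}
Let a linear algebraic group $M$ act on $\mathbb P^1$ and preserve a finite nonempty set $\Delta$. Let $\mathscr E$ be an equivariant local system with finite monodromy on $\Sigma=\mathbb P^1\setminus\Delta$, and define $E$ by \eqref{stalk}.
\begin{itemize}
\item[(a)] If $M$ has at least two orbits on $\Delta$, then $-E$ is effective.
\item[(b)] If $\Delta$ consists of two $M$-fixed points and a torus in $M$ is transitive on $\Sigma$, then $E=0$.
\item[(c)] If $\Delta$ is a point and a connected unipotent subgroup of $M$ is transitive on $\Sigma$, then $E=[H^0(\Sigma,\mathscr E)]$.
\end{itemize}
\end{lem}
\begin{proof}
We have a canonical decomposition $\mathscr E=\mathscr E_0\oplus\mathscr E_1$, where $\mathscr E_0$ is constant and $\mathscr E_1$ has no constant subquotient. Then $H^0_c$ and $H^2_c$ of $\mathscr E_1$ vanish, so
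$$
E=[H^0(\Sigma,\mathscr E)]\cdot\bigl(2-[\Qlb^{\,\Delta}]\bigr)-[H^1_c(\Sigma,\mathscr E_1)].
$$
This gives (a). For (b) and (c) it remains to see that $H^1_c(\Sigma,\mathscr E_1)=0$. Let $R$ be the transitive subgroup, and let $y\in\Sigma$. The cover $R/R_y^\circ\to\Sigma$ trivializes $\mathscr E_1$. Its total space is $\mathbb G_m$ or $\mathbb G_a$. Its group $\pi_0(R_y)$ acts by translations, hence trivially on cohomology. Since this group has no invariants on the stalk of $\mathscr E_1$, the claim follows.
\end{proof}

\begin{lem}\label{dims}
Let $x\in O'$ and $y\in O[x]\setminus\{o\}$. Let $Z\subset\bQ_x$ be a diagonalizable subgroup fixing $o$ and $y$. Let $n_o$ and $n_y$ be the dimensions of the stabilizers of $o$ and $y$ in $C_{\bQ_x}(Z)$. If $Z$ acts nontrivially on $\mathbb P$, then $n_y=n_o$. Otherwise $n_y-n_o=\dim O'[x]-\dim O[x]$.
\end{lem}
\begin{proof}
In the first case $C_{\bQ_x}(Z)$ preserves $\mathbb P^Z=\{o,y\}$. In the second case $Z$ acts trivially on $\Phi_x$, so $C_{\bQ_x}(Z)^\circ$ maps onto $\Phi_x^\circ$ by \cite[9.6]{Bo}.
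\end{proof}

\subsection{Signs}

\begin{prop}\label{sign}
Let $\delta=(O,\rho)$, and suppose that the stalk $E$ of $I_s\delta$ at $x\in O'$ is nonzero. Then $s(S_{O'})\subset S_O$. If moreover $r(O')=r(O)$, then one of the following holds:
\begin{itemize}
\item[(i)] $\epsilon_s(S_O)=1$, $n(O')=n(O)$, and $E$ is effective;
\item[(ii)] $\epsilon_s(S_O)=-1$, $O'=O$, and $-E$ is effective;
\item[(iii)] $\epsilon_s(S_O)=-1$, the type is U, $n(O')=n(O)\pm1$, and $E$ is effective.
\end{itemize}
\end{prop}
\begin{proof}
Let $S$ be a maximal torus of $\bB_x$. Suppose that $S$ fixes no point of $\Sigma$. Then $\Sigma$ is empty or is the complement of the two fixed points of $S$, and $E=0$ by Lemma \ref{line}(b). So $S$ fixes some $y=u\dot so\in\Sigma$. Conjugation by $(u\dot s)^{-1}$ carries $S$ into the stabilizer of a point of $O$. This gives $s(S_{O'})\subset S_O$.

Now let $r(O')=r(O)$. Then $S$ is a maximal torus in the stabilizers of both $o$ and $y$. It acts trivially on $\mathbb P$ exactly when $\epsilon_s(S_O)=-1$.

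If $S$ acts nontrivially, then $\Sigma$ is $\{y\}$ or $\mathbb A$. So (i) holds, by Lemmas \ref{line}(c) and \ref{dims}.

If $S$ acts trivially, then the stabilizers of $o$ and $y$ in $\Phi_x$ contain no nontrivial torus. This excludes type G, and it excludes the closed orbits in types T and N. If $O'=O$, then $O[x]$ contains both $o$ and $y$, so it is the open orbit in type U, T or N. The complement of $\Sigma$ then contains $o$ and another $\bB_x$-orbit, and Lemma \ref{line}(a) gives (ii). If $O'\ne O$, then the type is U, and $\Sigma$ is a point or $\mathbb A$. Lemmas \ref{line}(c) and \ref{dims} give (iii).
\end{proof}

For $c\subset T_0$ and $v\in W$, let $\nu_c(v)$ be the number of positive roots $\beta$ with $\beta(c)=\{1\}$ and $v\beta<0$. The usual list of inversions of a reduced expression $v=s_k\cdots s_1$ gives
\begin{equation}\label{inv}
(-1)^{\nu_c(v)}=\prod_{j=1}^k\epsilon_{s_j}\bigl(s_{j-1}\cdots s_1(c)\bigr).
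\end{equation}

\begin{lem}\label{rank}
If $wF(c)=c$, then $\nu_{F(c)}(w)\equiv\sigma(T)+\sigma_c\pmod 2$.
\end{lem}
\begin{proof}
On $X_*(T_0)\otimes\mathbb R$ we have $wF=q\phi$, with $\phi$ of finite order. The operator $\phi$ preserves the root system $\Psi$ of $C_G(c)^\circ$. Since $F$ preserves positivity of roots, $\nu_{F(c)}(w)$ is the number of positive roots of $\Psi$ that $\phi$ makes negative. Write $\phi=v\phi_1$, where $v\in W(\Psi)$ and $\phi_1$ preserves the positive roots of $\Psi$. Then $(-1)^{\nu_{F(c)}(w)}=\det v=\det\phi/\det\phi_1$. The fixed spaces of $\phi$ and $\phi_1$ have dimensions $\sigma(T)$ and $\sigma_c$. A real operator of finite order has determinant $(-1)^k$, where $k$ is the codimension of its fixed space. The lemma follows.
\end{proof}

\section{The Multiplicity Formula}\label{s-mult}

\subsection{Periods of $X$}
Let $\theta=\chi\boxtimes\psi$, a character of $(\bT^\circ)^{wF}$. For $d\mid m$, define surjections $N_m:(\bT^\circ)^{F^m}\to(\bT^\circ)^{wF}$ and $\Nm:(\bT^\circ)^{F^m}\to A$ by
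$$
N_m(t)=\prod_{i=0}^{m-1}(wF)^i(t),\qquad \Nm(t)=\prod_{i=0}^{m/d-1}F^{id}(t).
$$
Then $N_m=N_d\circ\Nm$. We attach to $(\chi,\psi)$ the type $\vartheta=\theta\circ N_d$.

\begin{defn}
We put
$$
\mathrm P_\gamma(T,\chi,\psi)=\frac1{|\bG^{\circ F}|}\sum_{g\in\bG^{\circ F}}(R^G_{T,\chi}\boxtimes\psi)(g)\cdot\#\{x\in X^F:g\gamma x=x\}.
$$
\end{defn}

For $\Gamma=1$ this is the inner product of $R^G_{T,\chi}\boxtimes\psi$ with the permutation character of $X^F$.

\begin{lem}\label{subgp}
Embed $H$ in $G\times J$ by $h\mapsto(h,\mu(h)^{-1})$. Let $X=(G\times J)/H^\circ$, and let $hH^\circ\in\pi_0(H)$ act on $X$ by right multiplication by $h^{-1}$. Then
$$
\langle R^G_{T,\chi},\psi_H\rangle_{H^F}=\frac1{|\pi_0(H)^F|}\sum_{\gamma\in\pi_0(H)^F}\mathrm P_\gamma(T,\chi,\psi),
$$
where the term for $\gamma$ is formed with $\Gamma=\langle\gamma\rangle$.
\end{lem}
\begin{proof}
By Lang's theorem, $X^F=(G\times J)^F/H^{\circ F}$ and $|H^F|=|H^{\circ F}|\cdot|\pi_0(H)^F|$. The element $g\gamma$ fixes $xH^\circ$ exactly when $x^{-1}gx$ lies in the coset $\gamma$. Hence $\mathrm P_\gamma=|H^{\circ F}|^{-1}\sum_{h\in\gamma^F}R^G_{T,\chi}(h)\psi_H(h)^{-1}$.
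\end{proof}

\subsection{Characteristic functions}
Fix a multiple $e$ of $d$ such that each orbit $O$ has an $F^e$-fixed point $x_O$, with $F^e$ acting trivially on $\pi_0(\tB_{x_O})$. From now on $m$ runs over the positive multiples of $e$. Let $\mathscr R$ be the ring of functions $m\mapsto\sum_ia_iz_i^{m/e}$, with finitely many $a_i\in\Qlb$ and $z_i\in\Qlb^\times$. Distinct exponentials are linearly independent, so ``evaluation at $m=0$'' is a ring homomorphism
$$
\ev:\mathscr R\to\Qlb,\qquad \sum_i a_iz_i^{m/e}\mapsto\sum_i a_i .
$$

Put $X_m=\bigsqcup_{\eta\in\Gamma}X^{\eta F^m}$. For $\kappa\in K\otimes\Qlb$, define a function $f_\kappa$ on $X_m$ by
$$
f_\kappa(x)=\kappa\bigl(x_O,(\eta F^m(b))^{-1}b\bigr)\qquad\text{for }x=bx_O\in X^{\eta F^m},\ b\in\tB .
$$
Let $K^\eta_\vartheta$ be the space of those $\kappa$ in the span of $\cD_\vartheta$ for which $\kappa(x,b)=0$ unless $b\in\tB^\circ\eta^{-1}$. Then $K\otimes\Qlb$ is the direct sum of the spaces $K^\eta_\vartheta$, as $\eta$ and the type $\vartheta$ vary. Let $\cM_m(\eta,\vartheta)$ be the space of functions $f$ on $X^{\eta F^m}$ such that $f(b^{-1}x)=\vartheta(\Nm\pr(b))f(x)$ for all $b\in\bB^{\circ F^m}$.

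\begin{lem}\label{basis}
The map $\kappa\mapsto f_\kappa$ is injective and sends $K^\eta_\vartheta$ into $\cM_m(\eta,\vartheta)$. It maps $K^\gamma_\vartheta$ onto $\cM_m(\gamma,\vartheta)$.
\end{lem}
\begin{proof}
By Lang's theorem, every element of $\tB^\circ\eta^{-1}$ has the form $(\eta F^m(b))^{-1}b$ with $b\in\tB^\circ$. If this element fixes $x_O$, then $bx_O\in X^{\eta F^m}$. This gives injectivity. If $b_1\in\tB^\circ$ lifts an element of $\bB^{\circ F^m}$, then $b_1^{-1}F^m(b_1)=\Nm\pr(\bar b_1)\in A$. This gives the transformation rule.

Suppose that $O$ meets $X^{\gamma F^m}$. Then $\pi=\pi_0(\tB_{x_O})$ maps onto $\Gamma$, so $O=\tB^\circ x_O$. Let $\pi'$ be the kernel of $\pi\to\Gamma$. By Lang's theorem, the $\tB^{\circ F^m}$-orbits on $O\cap X^{\gamma F^m}$ correspond to the $\pi'$-conjugacy classes in the fibre of $\pi$ over $\gamma^{-1}$. Any element of this fibre generates $\pi$ together with $\pi'$, so these are conjugacy classes of $\pi$. Hence every $\tB^{\circ F^m}$-invariant function on $X^{\gamma F^m}$ is of the form $f_\kappa$. Decomposing by type completes the proof.
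\end{proof}

The group $\bG^{\circ F^m}$ acts on functions on $X_m$ by $(gf)(x)=f(g^{-1}x)$. We also put $(F_*f)(x)=f(F^{-1}x)$ and
$$
\cI_v=\frac1{|U^{F^m}|}\sum_{\xi\in(U\dot vU)^{F^m}}\xi\qquad(v\in W).
$$

\begin{lem}\label{spec}
The operators $\cI_s$, $F_*$ and $t\in T_0^{F^d}$ preserve the span of the functions $f_\delta$. Their matrices in this basis have entries in $\mathscr R$. The map $\ev$ takes these matrices to $I_s$, $F$ and the identity, respectively.
\end{lem}
\begin{proof}
An equivariant Weil sheaf on $O$ over $\mathbb F_{q^e}$ is a representation of $\pi_0(\tB_{x_O})\times\mathbb Z$. It therefore has the form $\bigoplus_\delta\mathscr L_\delta\otimes V_\delta$, with an automorphism $\phi_\delta$ of each $V_\delta$. Its trace function on $X_m$ is $\sum_\delta\Tr(\phi_\delta^{m/e})f_\delta$, and $\ev\Tr(\phi_\delta^{m/e})=\dim V_\delta$.

We have $\cI_sf_\delta(x)=\sum_{u\in U_\alpha^{F^m}}f_\delta((u\dot s)^{-1}x)$. By the Grothendieck trace formula, this is the alternating sum of the trace functions of the direct images defining $I_s\delta$. Likewise $F_*f_\delta$ is the trace function of $F_*\mathscr L_\delta$. Finally, if $\delta$ has type $\vartheta'$, then $t$ multiplies $f_\delta$ by $\vartheta'(t)^{m/d}$.
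\end{proof}

\subsection{The cross action}

\begin{thm}\label{cross}
The operators $I_s$ extend to a representation $v\mapsto I_v$ of $W$ on $K$, and $I_v$ is the image of the matrix of $\cI_v$ under $\ev$. Put $e_\delta=(-1)^{n(O)}\delta$ for $\delta=(O,\rho)$. There is a unique action $\times$ of $W$ on $\cD$ such that
$$
I_ve_\delta\equiv(-1)^{\nu_{S_O}(v)}e_{v\times\delta}
$$
modulo parameters on orbits with $r<r(O)$. The orbit $O'$ of $v\times\delta$ satisfies $S_{O'}=v(S_O)$.
\end{thm}
\begin{proof}
On $U^{F^m}$-invariant functions, the Bruhat decomposition gives the following standard relations. For a reduced expression $v=s_k\cdots s_1$, we have $\cI_v=t\,\cI_{s_k}\cdots\cI_{s_1}$ for some $t\in T_0^{F^d}$. For a simple reflection $s$, we have
$$
\cI_s^2=q^m\alpha^\vee(-1)+\Bigl(\sum_{a\in\mathbb F_{q^m}^\times}\alpha^\vee(a)\Bigr)\cI_s .
$$
The sum in parentheses multiplies $f_\delta$ by $q^m-1$ or by $0$, depending only on $\delta$. Applying $\ev$ and Lemma \ref{spec}, we obtain the braid relations and $I_s^2=1$.

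By Proposition \ref{sign}, the operators $I_s$ preserve the filtration of $K$ by $r$. On the associated graded group $\operatorname{gr}K$, the matrix of $I_s$ in the basis $e_\delta$ is $\Pi\epsilon$, where $\Pi$ has nonnegative integer entries and $\epsilon$ is diagonal with entries $\epsilon_s(S_O)$. The matrices $\Pi$ and $\epsilon$ commute, because $\epsilon_s(s(S_O))=\epsilon_s(S_O)$. Hence $\Pi^2=1$. A nonnegative integer matrix with a nonnegative integer inverse is a permutation matrix. So $W$ acts on $\operatorname{gr}K$ by signed permutations, and \eqref{inv} gives the signs.
\end{proof}

Concretely, $s\times\delta$ is the only constituent of $I_s\delta$ with the same value of $r$ as $\delta$. By \eqref{stalk}, it is computed on a finite set or on a line with at most two points removed.

\subsection{Periods as traces}

\begin{prop}\label{trace}
We have $\mathrm P_\gamma(T,\chi,\psi)=\Tr(I_wF,K^\gamma_\vartheta)$.
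\end{prop}
\begin{proof}
Let $\widehat Y=\{y\in\bG^\circ:y^{-1}F(y)\in U\dot wU\}$ and $Y=\widehat Y/U$. By \cite[\S1]{DL},
$$
(R^G_{T,\chi}\boxtimes\psi)(g)=\frac1{|(\bT^\circ)^{wF}|}\sum_{t\in(\bT^\circ)^{wF}}\theta(t)^{-1}\mathcal L(g,t),
$$
where $\mathcal L(g,t)$ is the Lefschetz number of $yU\mapsto gytU$ on $H^*_c(Y)$. Substitute this in the definition of $\mathrm P_\gamma$. Then replace $\mathcal L(g,t)$ by the number of fixed points of $yU\mapsto gF^m(y)tU$, and call the result $\mathrm P(m)$. By the trace formula, this is a function in $\mathscr R$, and $\ev$ takes it to $\mathrm P_\gamma$.

By Lang's theorem, each fixed coset contains $|U^{F^m}|$ fixed points of $y\mapsto gF^m(y)t$. The group $\bG^{\circ F}$ acts freely on $X^F\times\widehat Y$, and $(x,y)\mapsto(y^{-1}x,y^{-1}F(y))$ identifies the quotient with
$$
\mathcal Z=\{(z,\xi)\in X\times U\dot wU:\xi F(z)=z\}.
$$
The map $(x,y)\mapsto(\gamma x,F^m(y)t)$ induces on $\mathcal Z$ the map
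$$
\phi_t(z,\xi)=\bigl(t^{-1}\gamma F^m(z),\ t^{-1}F^m(\xi)F(t)\bigr).
$$
The triples $(g,x,y)$ with $g\gamma x=x$ and $gF^m(y)t=y$ correspond to the pairs $(x,y)$ that lie over a fixed point of $\phi_t$. Therefore
$$
\mathrm P(m)=\frac1{|(\bT^\circ)^{wF}|\,|U^{F^m}|}\sum_t\theta(t)^{-1}|\mathcal Z^{\phi_t}|.
$$

Let $\tau\in(\bT^\circ)^{F^m}$ satisfy $N_m(\tau)=t$, and write $\tau=a^{-1}wF(a)$ with $a\in\bT^\circ$. Then $t=a^{-1}F^m(a)$. The substitution $(z,\xi)=(az',a\xi'F(a)^{-1})$ identifies $\mathcal Z^{\phi_t}$ with
$$
\{(z',\xi')\in X^{\gamma F^m}\times(U\tau\dot wU)^{F^m}:\xi'F(z')=z'\}.
$$
Average over $\tau$. We find that $\mathrm P(m)$ is the trace, on the space of all functions on $X^{\gamma F^m}$, of the operator
$$
\Bigl(\frac1{|(\bT^\circ)^{F^m}|}\sum_\tau\theta(N_m\tau)^{-1}\tau\Bigr)\,\cI_wF_* .
$$
The image of this operator lies in $\cM_m(\gamma,\vartheta)$. On that space it equals $\cI_wF_*$, because $\theta\circ N_m$ is $wF$-invariant. Hence $\mathrm P(m)=\Tr(\cI_wF_*,\cM_m(\gamma,\vartheta))$.

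By Lemma \ref{basis}, this is the trace of the matrix of $\cI_wF_*$ times the projector onto $K^\gamma_\vartheta$. The projector does not depend on $m$. Apply $\ev$, using Lemma \ref{spec} and Theorem \ref{cross}.
\end{proof}

\begin{thm}\label{main}
Let $p$ and $q$ be arbitrary, and let $X$ have finitely many $\bB$-orbits. Then
$$
\mathrm P_\gamma(T,\chi,\psi)=\frac1{|\Gamma|}\sum_\zeta\zeta(\gamma)\sum_{\substack{\delta=(O,\rho)\in\cD_\vartheta\\ \zeta\otimes(w\times F\delta)=\delta}}(-1)^{\sigma(T)+\sigma_{S_O}},
$$
where $\zeta$ runs over the characters of $\Gamma$.
\end{thm}
\begin{proof}
On the span of $\cD_\vartheta$, the projector onto $K^\gamma_\vartheta$ is $|\Gamma|^{-1}\sum_\zeta\zeta(\gamma)(\zeta\otimes-)$. We compute the trace of $\zeta\otimes I_wF$ on $\operatorname{gr}K$. Both $F$ and $\zeta$ permute the $e_\delta$. By Theorem \ref{cross}, only the $\delta$ with $\zeta\otimes(w\times F\delta)=\delta$ contribute. For these we have $wF(S_O)=S_O$, and the contribution is $(-1)^{\nu_{F(S_O)}(w)}$. Lemma \ref{rank} and Proposition \ref{trace} finish the proof.
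\end{proof}

Theorem \ref{thmC} is the case $\Gamma=1$, $X=(G\times J)/H$.

\section{Components of Stabilizers}\label{s-tame}

In this section $|\Gamma|$ is prime to $p$. Let $V_x=\bB_x\cap(U\times J)$, and let $\widetilde V_x$ be its preimage in $U\times J\subset\tB$. These are the groups of unipotent elements of $\bB_x$ and $\tB_x$. The unipotent elements of a connected solvable group form a connected group. So $\pi_0(V_x)$ is the Sylow $p$-subgroup of $\pi_0(\bB_x)$, and likewise for $\tB_x$. For $x\in O$, the quotient $\tB_x/\widetilde V_x$ is $\widetilde D_O=\lambda^{-1}(D_O)\subset T_0\times\Gamma$. Roots and $\chi$ are evaluated on $T_0\times\Gamma$ through the first factor.

\subsection{Tame parameters}
We define a set $\cD'\subset\cD$ of \emph{tame} parameters in two situations. The second is needed only for the proof of Theorem \ref{thmB}.
\begin{itemize}
\item[(I)] Every $V_x$ is connected. A parameter is tame if $J^{F^d}$ acts on it by $\psi\circ N_d$. An orbit is relevant if $\psi\circ N_d$ is trivial on $J^{F^d}\cap\widetilde V_x^\circ$. Equivalently, the Lang local system of $\psi$ is constant on $V_x$.
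\item[(II)] We have $p\ne2$ and $J=\Gamma=1$. A parameter is tame if it is trivial on $\widetilde V_x$. Every orbit is relevant.
\end{itemize}
In both situations we define $s\cdot O$ by the rules of Definition \ref{d-intro}.

\begin{lem}\label{tame}
The set $\cD'$ is stable under $F$ and $W$. Only relevant orbits carry tame parameters. On a relevant orbit $O$, restriction to semisimple elements identifies the tame parameters with the characters of $\pi_0(\widetilde D_O)$.
\end{lem}
\begin{proof}
In situation (I), stability follows from the effect of $F$ and $I_s$ on types. We have $\widetilde V_x=\widetilde V_x^\circ J^{F^d}$. So $\pi_0(\tB_x)$ is a central extension of the $p'$-group $\pi_0(\widetilde D_O)$ by the $p$-group $J^{F^d}/(J^{F^d}\cap\widetilde V_x^\circ)$. It is therefore their direct product, and the other claims follow.

In situation (II), only stability under $s$ needs proof. Let $\delta$ be tame, let $x$ lie on the orbit of $s\times\delta$, and let $b\in\widetilde V_x$. We show that $b$ acts trivially on the stalk $E$ of \eqref{stalk}. If $b$ acts trivially on $\mathbb A$, then it acts trivially on $\mathscr E$, since the elements $b'$ are unipotent. Otherwise $\Phi_x$ contains a nontrivial unipotent element fixing $o$. As $p\ne2$, the type is G, or it is U with $o$ as the closed orbit. Hence $\Sigma=\mathbb A$. The connected group $\widetilde V_x^\circ$ is transitive on $\mathbb A$ and acts trivially on $E$. Multiplying $b$ by an element of this group, we return to the first case.
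\end{proof}

\begin{lem}\label{explicit}
Let $\delta=(O,\rho)$ be tame.
\begin{itemize}
\item[(a)] The orbit of $s\times\delta$ is $O'=s\cdot O$, and $D_{O'}=s(D_O)$.
\item[(b)] Let $x\in O'$, and let $b\in\tB_x$ be semisimple with image $t\in\widetilde D_{O'}$. Let $c'$ be the component of $D_{O'}$ containing $\lambda(t)$. Then
$$
(I_s\delta)(x,b)=\begin{cases}\epsilon_s(c')\,\rho(s(t))&\text{if }O'=O,\\ \rho(s(t))&\text{if }O'\ne O.\end{cases}
$$
\item[(c)] Every such $b$ fixes a point of $\Sigma=O[x]\setminus\{o\}$.
\end{itemize}
\end{lem}
\begin{proof}
Let $O'$ be the orbit of $s\times\delta$. It is relevant, it satisfies $r(O')=r(O)$, and $\Sigma\ne\emptyset$ for $x\in O'$. These facts force $O'=s\cdot O$, except when $O$ is the open orbit of type U and the closed orbit $O_0$ is relevant. In that case take $x_0\in O_0$. The group $V_{x_0}$ is transitive on $\mathbb A$. So the stabilizer of a point of $\mathbb A$ in $\bB_{x_0}=\bQ_{x_0}$ still maps onto $D_{O_0}$, and hence $D_O=s(D_{O_0})$. The two orbits thus carry equally many tame parameters. The involution $s\times$ sends those on $O_0$ to those on $O$, so it exchanges the two sets. This proves the first part of (a).

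By Proposition \ref{sign} and Lemma \ref{tame}, the stalk $E$ at $x\in O'$ is plus or minus a one-dimensional representation. The sign is minus exactly when $O'=O$ and $\epsilon_s(S_O)=-1$.

Suppose that $\alpha(\lambda(t))=1$. Then $b$ acts trivially on $\mathbb A$, and by the scalar $\rho(s(t))$ on $\mathscr E$. Also $\epsilon_s(c')=\epsilon_s(S_O)$. This gives (b) and (c) in this case.

Otherwise $\epsilon_s(c')=1$, and $b$ has a unique fixed point $y$ in $\mathbb A$. We claim that $b$ has trace zero on $H^*_c(\Sigma\setminus\{y\},\mathscr E)$. Indeed, $\mathscr E$ is associated with an equivariant torsor under the finite group $\pi=\pi_0(\tB_{x_O})$. So the trace is a linear combination of the Lefschetz numbers of the elements $(b,a)$, $a\in\pi$, on the torsor. The $p'$-part of $(b,a)$ covers $b$, and so has no fixed point. These numbers therefore vanish by \cite[Theorem 3.2]{DL}, which proves the claim. Since the trace of $b$ on $E$ is nonzero, we have $y\in\Sigma$, and the trace is $\rho(s(t))$.

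Every element of $\widetilde D_{O'}$ has a semisimple lift, so (c) gives $s(D_{O'})\subset D_O$. Equality follows by symmetry.
\end{proof}

It follows that $W$ acts on the relevant orbits. It also acts on the set $\Omega_X$ of pairs $(O,c)$, where $O$ is relevant and $c$ is a component of $D_O$.

\begin{prop}\label{tametrace}
Let $\mathcal O$ be a $wF$-stable set of relevant orbits. Let $K'$ be the span in $\operatorname{gr}K\otimes\Qlb$ of the tame parameters on these orbits. Then
$$
\Tr\bigl(I_wF,(K')^\gamma_\vartheta\bigr)=\sum_{(O,c)}(-1)^{\sigma(T)+\sigma_c}\,t_{c,\chi},
$$
where the sum is over the $(O,c)\in\Omega_X^{wF}$ with $O\in\mathcal O$ and $c\subset T_0\times\{\gamma\}$.
\end{prop}
\begin{proof}
By Lemma \ref{tame}, the span of all tame parameters is $\bigoplus_{(O,c)\in\Omega_X}K_{O,c}$, where $K_{O,c}$ is the space of locally constant functions on $\lambda^{-1}(c)$. By Lemma \ref{explicit}, the operator $I_s$ maps $K_{O,c}$ to $K_{s\cdot O,s(c)}$. It does so by $\epsilon_s(c)s_*$ if $s\cdot O=O$, and by $s_*$ otherwise.

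We first normalize these signs. For $x\in O$, the maximal diagonalizable subgroups of $\bB_x$ are conjugate, and they map bijectively onto $D_O$ \cite[16.26, 16.27]{Mi}. Lift $c$ to one of them, and let $n(O,c)$ be the dimension of the centralizer of the lift in $\bB_x$.

Now take $x\in s\cdot O$ and a maximal diagonalizable subgroup $Z_0$ of $\bB_x$. It fixes a point $y\in\Sigma$. Indeed, either it acts trivially on $\mathbb A$, or it fixes the unique fixed point of an element acting nontrivially, and that point lies in $\Sigma$ by Lemma \ref{explicit}(c). By Lemma \ref{explicit}(a), the group $Z_0$ is also maximal diagonalizable in the stabilizer of $y$. Apply Lemma \ref{dims} to the closed subgroup generated by the lift of $s(c)$. It gives $n(s\cdot O,s(c))=n(O,c)$, unless $\epsilon_s(c)=-1$ and $s\cdot O\ne O$. In that case the type is U by Proposition \ref{sign}, and the two numbers differ by one.

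Rescale each $K_{O,c}$ by $(-1)^{n(O,c)}$. Then $I_s$ acts by $\epsilon_s(c)s_*$ in all cases, and $F$ acts by $F_*$. Let $(O,c)$ be fixed by $wF$. By \eqref{inv} and Lemma \ref{rank}, the operator $I_wF$ acts on $K_{O,c}$ by $(-1)^{\sigma(T)+\sigma_c}(wF)_*$.

The part of $K_{O,c}$ of type $\vartheta$ consists of the functions with $\varphi(at)=\vartheta(a)\varphi(t)$ for $a\in T_0^{F^d}$. This group permutes the components of $\lambda^{-1}(c)$ transitively, with stabilizer $S_O^{F^d}$. Moreover $N_d(S_O^{F^d})=S_O^{wF}$. So this part is a line if $\chi$ is trivial on $S_O^{wF}$, and it is zero otherwise.

In the first case, choose $t_0\in c^{wF}$ and $t\in\lambda^{-1}(t_0)$. Then $a=t^{-1}wF(t)$ lies in $T_0^{F^d}$, and $N_d(a)$ is the $T_0$-coordinate of $t_0$. So $(wF)_*$ acts on the line by $\vartheta(a)^{-1}=\chi(t_0)^{-1}$. In both cases, the trace of $(wF)_*$ is $t_{c^{-1},\chi}$.

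Finally, the superscript $\gamma$ selects the components $c\subset T_0\times\{\gamma^{-1}\}$. Replacing $c$ by $c^{-1}$ gives the formula.
\end{proof}

In situation (I), every parameter of type $\vartheta$ is tame. Propositions \ref{trace} and \ref{tametrace} therefore give the following.

\begin{thm}\label{refined}
Suppose that $|\Gamma|$ is prime to $p$ and that every $V_x$ is connected. Then
$$
\mathrm P_\gamma(T,\chi,\psi)=\sum_{\substack{(O,c)\in\Omega_X^{wF}\\ c\subset T_0\times\{\gamma\}}}(-1)^{\sigma(T)+\sigma_c}\,t_{c,\chi}.
$$
\end{thm}

\subsection{Odd characteristic}
Theorem \ref{thmB} is the case $X=G/H$ of the next result.

\begin{thm}\label{odd}
Let $p\ne2$, and let $X$ be a $G$-variety with finitely many $B$-orbits. Then $\pi_0(B_x)$ has order prime to $p$ for every $x\in X$. Equivalently, $U_x$ is connected.
\end{thm}
\begin{proof}
We first make a reduction. Translating $x$ by $B$, we may assume that a maximal torus $S$ of $B_x$ lies in $T_0$. Put $L=C_G(S)$ and $B_L=B\cap L$. Suppose that $S$ fixes both $x_1$ and $bx_1$, where $b\in B$. Then $t\mapsto t$ and $t\mapsto b^{-1}tb$ are two embeddings of $S$ in $B_{x_1}^\circ$ with the same projection to $T_0$. Maximal tori of $B_{x_1}^\circ$ are conjugate and inject into $T_0$, so $b\in B_LB_{x_1}^\circ$. It follows that $B_L$ has finitely many orbits on $Lx$, and that $\pi_0((B_L)_x)$ maps onto $\pi_0(B_x)$. We may thus replace $(G,X)$ by $(L/S,Lx)$. In other words, we may assume that $X$ is homogeneous and that $O=Bx$ has $r(O)=0$.

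Suppose that $U_x$ is disconnected. We let $q$ tend to infinity through powers such that $T_0$ is split, $F$ fixes $x$ and every $B$-orbit, and $F$ acts trivially on $\pi_0(B_x)$ and on the finite group $D_O$. For each such $q$ we are in situation (II).

By \cite[Proposition 7.5]{DL}, the regular character of $G^F$ is
$$
\frac{|G^F|_{p'}}{|W|}\sum_{w\in W}\frac{\sgn(w)}{|T_w^F|}\sum_\chi R^G_{T_w,\chi},
$$
where $T_w$ is a torus of type $w$. Pair this with the permutation character of $X^F$, and apply Theorem \ref{main}. We obtain
\begin{equation}\label{count}
\frac{|X^F|}{|G^F|_{p'}}=\frac1{|W|}\sum_w\frac{\sgn(w)}{|T_w^F|}\sum_\chi\ \sum_{\substack{\delta=(O_1,\rho)\in\cD_{\chi\circ N_d}\\ w\times F\delta=\delta}}(-1)^{\sigma(T_w)+\sigma_{S_{O_1}}}.
\end{equation}
We divide the parameters into three classes.

\emph{Parameters with $r(O_1)>0$.} Let $x_1\in O_1$. The orbit $O_1$ carries at most $|\pi_0(B_{x_1})|$ parameters of a given type. Their type is trivial on $S_{O_1}^{F^d}\subset A\cap\tB_{x_1}^\circ$. So $\chi$ contributes only if it is trivial on $S_{O_1}^{wF}$, a group of order at least $q-1$. The contribution of this class to \eqref{count} tends to $0$.

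\emph{Tame parameters with $r(O_1)=0$.} We use Proposition \ref{tametrace}. Each $c$ is a point, and the sum over $\chi$ leaves only $c=\{1\}$. Its sign is $\sgn(w)$. So this class contributes
$$
\frac1{|W|}\sum_w\#\{O_1:r(O_1)=0,\ w\cdot O_1=O_1\}.
$$
This is the number of $W$-orbits on a nonempty set, and hence is at least $1$.

\emph{The other parameters with $r(O_1)=0$.} Their sign is $\sgn(w)$, so all their terms in \eqref{count} are positive. Take $w=1$, and let $\chi$ be trivial on $D_O$. For $\mathcal O=\{O\}$, the trace in Proposition \ref{tametrace} is $|D_O|\neq0$. Hence $O$ carries an $F$-fixed tame parameter of type $\chi\circ N_d$. Tensor it with an irreducible representation of $\pi_0(B_x)$ that is nontrivial on $\pi_0(U_x)$. The result is $F$-fixed, has the same type, and is not tame. There are $|T_0^F|/|D_O|$ such characters $\chi$, so this class contributes at least $(|W|\,|D_O|)^{-1}$.

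The lower limit of \eqref{count} is therefore greater than $1$. On the other hand, $X$ is irreducible of dimension at most $\dim B$, and $|G^F|_{p'}\sim q^{\dim B}$. So the upper limit is at most $1$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
We first check that $\pi_0(B_x)$ has order prime to $p$ for all $x\in G/H$. For $p\ne2$ this is Theorem \ref{odd}. For $p=2$ it is assumed on the open orbit, and we use descending induction on the dimension of $Bx$. If $Bx$ is not open, then its closure is not stable under some $P_s$. So $Bx$ is not open in $P_sx$, and $B_x$ has finite index in $(P_s)_x$. Thus $\pi_0(B_x)$ is a subgroup of $\pi_0((P_s)_x)$. The open orbit of $(P_s)_x$ in $\mathbb P^1$ is connected, so $\pi_0((P_s)_x)$ is a quotient of $\pi_0(B_{x'})$ for $x'$ in the open $B$-orbit of $P_sx$. This completes the induction.

The open $H$-orbit in $G/B$ is also connected. Hence $\pi_0(H)$ is a quotient of some $\pi_0(B_x)$, and has order prime to $p$.

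Let $X$ be as in Lemma \ref{subgp}. Its $B\times J$-orbits correspond to the $B$-orbits on $G/H^\circ$. The stabilizer of $(g,z)H^\circ$ in $B\times J\times\pi_0(H)$ is
$$
\{(ghg^{-1},\mu(h)^{-1},hH^\circ):h\in H\cap g^{-1}Bg\}.
$$
So we are in situation (I) for every cyclic subgroup $\Gamma\subset\pi_0(H)$, and the two notions of relevance agree. Since $U\cap gHg^{-1}$ is connected, each pair $(O,c)\in\Omega$ determines a class $hH^\circ\in\pi_0(H)$. The pairs of class $\gamma$ are exactly the pairs in $\Omega_X$, for $\Gamma=\langle\gamma\rangle$, that lie over $\gamma$. If $\gamma$ is not $F$-fixed, we define $\Omega_X$ using a power of $F$.

The orbit $O$ of such a pair is $\Gamma$-stable. Adjoining $\Gamma$ enlarges $\Phi_x$ by finite index, so it can only change type T into type N. In that case $O$ is the open orbit, which $s$ fixes in both types. Hence the two definitions of $s\cdot O$ agree.

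It follows that $W$ acts on $\Omega$ and preserves classes. The Frobenius acts on classes through its action on $\pi_0(H)$. So every pair in $\Omega^{wF}$ has its class in $\pi_0(H)^F$. The formula now follows from Lemma \ref{subgp} and Theorem \ref{refined}. \qed

\section{Examples}\label{s-ex}
The groups in this section are split, and $T_w$ denotes a torus of type $w$.

\subsection{The pair $(\mathrm{SL}_3,\mathrm{SL}_2)$}\label{e-sl3}
Here $G/H$ is the variety of pairs $(v,l)$, where $v$ is a vector and $l$ is a linear form with $l(v)=1$. Let $i$ be the last index with $v_i\ne0$, and let $j$ be the first index with $l_j\ne0$. Then $j\le i$, and these conditions define six orbits $O_{ji}$. The stabilizers in $U$ are affine spaces, so Theorem \ref{thmA} applies for every $p$.

The orbits and their types are the same for $\mathrm{SL}_3$ and for $\mathrm{GL}_3$. For $\mathrm{GL}_3$, the six groups $T_{O_{ji}}=\{t_j=t_i=1\}$ are distinct. So $W=S_3$ permutes the orbits as it permutes the subsets $\{j,i\}$. For $\mathrm{SL}_3$, the group $T_{O_{ji}}$ is trivial if $j<i$. The group $T_{O_{ii}}$ is a one-dimensional torus $T^{(i)}$ with centralizer $T_0$. Writing $\operatorname{fix}(w)$ for the number of fixed points of $w$, we obtain
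$$
\langle R^G_{T_w,\chi},1\rangle_{H^F}=\sgn(w)\operatorname{fix}(w)+\#\{i:w(i)=i,\ \chi=1\text{ on }(T^{(i)})^{wF}\}.
$$
The index set of \cite[Theorem 1.3]{Shi} has a single element with $c=\{1\}$. That formula would thus give $\sgn(w)$ as the first term, so it is false without $\star$.

\subsection{Shalika models}
Let $G=\mathrm{GL}_{2n}$, and let $(H,\psi_H)$ be the Shalika subgroup with its character. Each $B\cap gHg^{-1}$ is the unit group of an algebra, and so is connected. Thus Theorem \ref{thmA} applies for every $p$. By \cite[Section 2.1]{SW}, the relevant orbits correspond to the perfect matchings $\mathfrak m$ of $\{1,\dots,2n\}$, and $T_O$ is the torus $T_{\mathfrak m}$ on which matched coordinates agree. These tori are distinct, so $W$ acts by permuting the matchings. A permutation of the blocks that preserves the order within each block is even. Hence the sign attached to a fixed matching is $\sgn(w)$, and
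$$
\langle R^G_{T_w,\chi},\psi_H\rangle_{H^F}=\sgn(w)\cdot\#\{\mathfrak m:w\mathfrak m=\mathfrak m,\ \chi=1\text{ on }T_{\mathfrak m}^{wF}\}.
$$
For $\chi=1$ this is the character of the Weyl group representation found in \cite{SW}.

\subsection{Characteristic two}\label{e-two}
Let $p=2$, $G=\mathrm{PGL}_2$ and $H=N_G(T_0)$. Let $T$ be the non-split torus. The group $H^F$ consists of the identity, $q-2$ split regular semisimple elements, and $q-1$ unipotent involutions. The values of $R^G_{T,\chi}$ on these are $1-q$, $0$ and $1$. So the period is $0$.

On the other hand, $s$ exchanges the two closed orbits in $G/T_0$, and the open orbit has $T_O=1$. The formula of Theorem \ref{thmA} would therefore give $-\frac12$. The generic stabilizer in $B$ is generated by a unipotent involution, which the set $\Omega$ does not detect. The parameters of Theorem \ref{main} do detect it: in Lemma \ref{subgp}, the two components of $H$ contribute $-1$ and $1$.

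\begin{thebibliography}{MQYZ}

\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Math. 126, Springer, 1991.

\bibitem[Da]{Da} S. Dagan, \emph{Lusztig families of distinguished representations for symmetric spaces}, arXiv:2611.35825.

\bibitem[DL]{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem[DM]{DM} F. Digne and J. Michel, \emph{Fonctions $L$ des vari\'et\'es de Deligne--Lusztig et descente de Shintani}, M\'em. Soc. Math. France 20 (1985).

\bibitem[KS]{KS} G. Kapon and G. Shtotland, \emph{On representations of Weyl groups attached to spherical varieties}, arXiv:2607.24108.

\bibitem[Kn]{Kn} F. Knop, \emph{On the set of orbits for a Borel subgroup}, Comment. Math. Helv. 70 (1995), 285--309.

\bibitem[Lu1]{Lu} G. Lusztig, \emph{Symmetric spaces over a finite field}, The Grothendieck Festschrift III, Progr. Math. 88, Birkh\"auser, 1990, 57--81.

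\bibitem[Lu2]{Lu2} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Studies 107, Princeton Univ. Press, 1984.

\bibitem[LS]{LS} G. Lusztig and B. Srinivasan, \emph{The characters of the finite unitary groups}, J. Algebra 49 (1977), 167--171.

\bibitem[LV]{LV} G. Lusztig and D. Vogan, \emph{Singularities of closures of $K$-orbits on flag manifolds}, Invent. Math. 71 (1983), 365--379.

\bibitem[MQYZ]{MQYZ} J.-J. Ma, C. Qiu, Z. Yun and J. Zou, \emph{Theta correspondence and Springer correspondence}, arXiv:2512.13020.

\bibitem[MS]{MS} J. G. M. Mars and T. A. Springer, \emph{Hecke algebra representations related to spherical varieties}, Represent. Theory 2 (1998), 33--69.

\bibitem[Mi]{Mi} J. S. Milne, \emph{Algebraic groups}, Cambridge Univ. Press, 2017.

\bibitem[R]{R} M. Reeder, \emph{On the restriction of Deligne--Lusztig characters}, J. Amer. Math. Soc. 20 (2007), 573--602.

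\bibitem[Sa]{Sa} Y. Sakellaridis, \emph{On the unramified spectrum of spherical varieties over $p$-adic fields}, Compos. Math. 144 (2008), 978--1016.

\bibitem[Shi]{Shi} F. Shi, \emph{Periods of Deligne--Lusztig characters associated to spherical varieties}, arXiv:2409.16853.

\bibitem[SW]{SW} F. Shi and Z. Wang, \emph{Shalika models for finite general linear and unitary groups}, arXiv:2606.15299.

\bibitem[Spr]{Spr} T. A. Springer, \emph{Some results on algebraic groups with involutions}, Adv. Stud. Pure Math. 6 (1985), 525--543.

\end{thebibliography}

\end{document}
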